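\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{cor}[theorem]{\sc Corollary}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{defi}[theorem]{\sc Definition}
\newtheorem{result}[theorem]{\sc Result}
\numberwithin{equation}{section}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\Pe}{\mathcal{P}}

\begin{document}

\title{Resolving sets and semi-resolving sets in three-dimensional finite geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point-set $S$ of $\PG(3,q)$ is a \emph{semi-resolving set} if distinct planes meet $S$ in distinct subsets. Counting gives $|S|\geq 3q-O(1)$, which is asymptotically sharp when $q$ is a cube. We show that for a prime $p$ the smallest semi-resolving set of $\PG(3,p)$ has $4p+O(p^{2/3})$ points. More precisely, the number of subsets cut out by the planes from a set of $4p-\delta$ points falls short of the number of planes by at least $p\delta-O(p^{5/3})$, and this is best possible for $0\leq\delta\leq p$. Consequently, the point-plane incidence graph of $\PG(3,p)$ has metric dimension $8p+O(p^{2/3})$, and the least number of subspace queries that locate a point of $\PG(3,p)$ non-adaptively is $4p+O(p^{2/3})$.

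We also prove that the metric dimension of the symplectic quadrangle $W(q)$ is $6q+O(1)$ for even $q$, while for large odd $q$ it is at least $(6+c)q$ with an absolute constant $c>0$.
\end{abstract}

\maketitle

\section{Introduction}

Background on metric dimension can be found in the survey of Bailey and Cameron \cite{BC}. In this paper $p$ is a prime, $q$ is a prime power, and the constants implied by the $O$-notation are absolute.

\begin{defi}
A set of vertices of a connected graph $\Gamma$ is a \emph{resolving set} if any two distinct vertices of $\Gamma$ have different distances from at least one of its elements. The least size of a resolving set is the \emph{metric dimension} $\mu(\Gamma)$.
\end{defi}

H\'eger and Tak\'ats \cite{HT} proved that the incidence graph of a projective plane of order $q\geq23$ has metric dimension $4q-4$. Up to an additive constant, this is the value predicted by counting. They also studied point-sets that distinguish the lines on their own, and linked them to double blocking sets. The next cases to consider are the two incidence graphs that live in $\PG(3,q)$: the graph $\Gamma(3,q)$ of points and planes, and the graph of points and lines of the symplectic quadrangle $W(q)$. Bartoli, Kiss, Marcugini and Pambianco \cite{BKMP} studied the first, and Bartoli, H\'eger, Kiss and Tak\'ats \cite{BHKT} the second. In both cases the metric dimension was shown to lie between the counting bound $6q-O(1)$ and $8q+O(1)$.

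Our main result closes the first gap for prime order, at the upper end.

\begin{defi}
Let $S$ be a point-set of $\PG(3,q)$. The \emph{trace} of a plane $\pi$ is $\pi\cap S$. The \emph{defect} $\df(S)$ is the number of planes minus the number of distinct traces. If $\df(S)=0$, then $S$ is a \emph{semi-resolving set}.
\end{defi}

\begin{theorem}\label{main}
Every point-set $S$ of $\PG(3,p)$, $p$ prime, satisfies
\[\df(S)\geq p\,(4p-|S|)-O(p^{5/3}).\]
\end{theorem}

Apart from the error term, this is sharp for every size between $3p$ and $4p$ (Proposition \ref{example}).

H\'eger, Patk\'os and Tak\'ats \cite{HPT} asked for the least number $M(n,q)$ of subspaces of $\PG(n-1,q)$ such that any two points are separated by one of them. This is the number of queries needed to find an unknown point non-adaptively. They showed that $M(n,q)$ has order of magnitude $nq$, and found $M(3,q)$ for large square $q$. As Theorem \ref{main} is sharp in the whole range, it applies to this problem too.

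\begin{cor}\label{maincor}
Let $p$ be a prime.
\begin{itemize}
\item[(i)] The smallest semi-resolving set of $\PG(3,p)$ has $4p+O(p^{2/3})$ points.
\item[(ii)] $\mu(\Gamma(3,p))=8p+O(p^{2/3})$.
\item[(iii)] $M(4,p)=4p+O(p^{2/3})$.
\end{itemize}
\end{cor}

A restriction on the field is necessary. Bartoli, Cossidente, Marino and Pavese \cite{BCMP} constructed a set of $3(r+1)(r^2+1)$ points in $\PG(3,r^3)$ such that every plane is spanned by its trace. Hence for cubes the constants $4$, $8$, $4$ become $3$, $6$, $3$. We do not settle the planar analogue of (i). For prime order it remains open, as does the asymptotic size of the smallest double blocking set.

Section \ref{SectTools} collects lemmas on lacunary polynomials, and Section \ref{SectMain} contains the proofs of the results above. We attach a cubic form to a set with small defect and fewer than $4p$ points, show that the form splits into linear factors, and deduce that the set contains planar pieces which force many traces to coincide.

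In Section \ref{SectGQ} we show that for $W(q)$ the sharpness of the counting bound is decided by the parity of $q$. The lower bound in (i) is from \cite{BHKT}.

\begin{theorem}\label{GQ}
\mbox{}
\begin{itemize}
\item[(i)] If $q\geq4$ is even, then $6q-27\leq\mu(W(q))\leq 6q-6$.
\item[(ii)] There is a constant $c>0$ such that $\mu(W(q))\geq(6+c)q$ for all sufficiently large odd $q$.
\end{itemize}
\end{theorem}

\section{Lacunary polynomials in several variables}\label{SectTools}

\textbf{Notation.}
\begin{itemize}
\item The prime $p$ is large, $K$ is the algebraic closure of $\GF(p)$, and \emph{rational} means defined over $\GF(p)$. We put $h=p^{2/3}$ and fix a number $\delta\geq C_0h$, where $C_0$ is a sufficiently large absolute constant.
\item $X$ and $Y$ are both pairs or both triples of variables, written $X=(x,y,z)$ and $Y=(\xi,\eta,\zeta)$, with $z$ and $\zeta$ omitted in the case of pairs. We put $T=(x^p-x,\,y^p-y,\,z^p-z)$, with the same convention.
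\item A \emph{form of order $e$} is a polynomial $U(X;Y)$ over $K$, homogeneous of degree $e$ in $Y$. Its \emph{coefficients} are polynomials in $X$, and $\deg U$ is the largest of their degrees. The form is \emph{primitive} if its coefficients have no common factor. We write $U(T)$ for $U(X;T)\in K[X]$.
\item If $\lambda(X)$ is a polynomial of degree one, then $\bar\lambda(Y)$ is its homogeneous linear part.
\end{itemize}
A rational affine change of $X$ transforms $T$ by its linear part. We transform $Y$ in the same way, so such changes of coordinates may be used freely.

\begin{result}[Bruen \cite{Bruen}; see also Ball and Serra \cite{BS}]\label{Bruen}
If $F\in K[X]$ has multiplicity at least $e$ at every rational point, then $F=U(T)$ for a form $U$ of order $e$ with $\deg U\leq\deg F-ep$.
\end{result}

\begin{lemma}\label{basic}
Let $U\neq0$ be a form of order $e$ with $\deg U<p$.
\begin{itemize}
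\item[(i)] $\deg U(T)=ep+\deg U$.
\item[(ii)] At a rational point $a$, the polynomial $U(T)$ has multiplicity at least $e$, and its Taylor component of degree $e$ is $(-1)^eU(a;X-a)$.
\item[(iii)] If a rational polynomial $\lambda$ of degree one divides $U(T)$, then $\bar\lambda$ divides the restriction of $U$ to $\lambda(X)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
The products $X^\alpha T^\beta$ that occur in $U(T)$ have distinct leading monomials $X^{\alpha+p\beta}$, which gives (i). Part (ii) holds because $T=-(X-a)$ up to terms of degree $p$ in $X-a$. For (iii), let $\lambda$ be the last coordinate. Put the last entries of $X$ and $Y$ equal to zero. The resulting form vanishes at $T$, so it is zero by the argument for (i).
\end{proof}

For the rest of this section $X=(x,y)$. The resultant of two forms is taken with respect to $Y$. A rational affine change of coordinates multiplies it by a non-zero constant.

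\begin{lemma}\label{local}
Let $A=\sum a_j\xi^{t-j}\eta^j$ and $B=\sum b_j\xi^{t-1-j}\eta^j$ be forms of degree less than $p$. Suppose that $y^m$ divides $A(T)-B(T)$, where $1\leq m\leq p$. Then
\begin{equation}\label{cong}
y^m\mid a_0\qquad\text{and}\qquad y^m\mid y^j(b_j+ya_{j+1})\quad(0\leq j<t).
\end{equation}
Moreover, $y\mid\Res(A,B)$, and if $m\geq t$, then $y^{t+(t-1)(m-t)}\mid\Res(A,B)$.
\end{lemma}
\begin{proof}
Modulo $y^m$ we have $T=(u,-y)$, where $u=x^p-x$. The coefficients have degree less than $p$ in $x$, so the coefficient of each power of $u$ in $A(u,-y)-B(u,-y)$ vanishes modulo $y^m$. This is \eqref{cong}. In particular $y$ divides $a_0$ and $b_0$, and hence the resultant.

If $m\geq t$, then \eqref{cong} gives $B=-yB'$ with $A\equiv\eta B'\pmod{y^{m-t}}$. Now $\Res(A,B)=\pm y^t\,\Res(A-\eta B',B')$, and the last resultant is homogeneous of degree $t-1$ in the coefficients of its first argument.
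\end{proof}

Let $D=\xi\,\partial_x+\eta\,\partial_y$.

\begin{lemma}\label{geod}
If $M\neq0$ is a form of order $e$ with $\deg M<p$, and $M$ divides $DM$, then $M=\varphi(\xi,\eta,x\eta-y\xi)$ for a homogeneous polynomial $\varphi$ of degree $e$ over $K$.
\end{lemma}
\begin{proof}
As $D$ lowers the degree, $DM=0$. The polynomial $M(X+\tau Y;Y)$ has degree less than $p$ in $\tau$ and zero derivative, so it does not depend on $\tau$. The invariants of the substitutions $X\mapsto X+\tau Y$ are generated by $\xi$, $\eta$ and $x\eta-y\xi$.
\end{proof}

Note that $(\xi:\eta:x\eta-y\xi)$ are homogeneous coordinates of the line through $X$ with direction $Y$.

\begin{defi}
A non-zero polynomial is \emph{almost split} if it is the product of a polynomial of degree $O(h)$ and of rational polynomials of degree one, none of which occurs more than $p$ times up to a scalar. The latter are called its \emph{linear factors}.
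\end{defi}

Divisors of an almost split polynomial are almost split. The next lemma is a robust version of the bounds of Blokhuis \cite{Blokhuis} and Ball \cite{Ball} on blocking sets. Its proof follows the classical count of the invariant lines of a differential equation by means of the inflection curve (see \cite{Pereira}).

\begin{lemma}\label{pencils}
Let $M$ be a form of order $e\leq3$ with $\deg M\leq(p-\delta)/2+O(h)$. Suppose that $M(T)$ is almost split and its linear factors define distinct lines. Then there are $e$ disjoint sets of these lines, each consisting of $p-O(h)$ lines through a common point of the projective plane.
\end{lemma}
\begin{proof}
We may treat the irreducible factors of positive order separately, so let $M$ be irreducible, of degree $d$. If $y$ divides $M(T)$, then $M(x,0;1,0)=0$ by Lemma \ref{basic}, and so $DM(x,0;1,0)=0$. Thus every linear factor of $M(T)$ divides $\Res(M,DM)$. Their number is $ep+d-O(h)>(2e+1)d$, so the resultant is zero and $M\mid DM$. By Lemma \ref{geod}, our lines are rational points of an absolutely irreducible curve $\varphi=0$ of degree $e$ in the dual plane. Such a curve has at most $p+O(\sqrt p)$ rational points. Hence $e=1$, and the lines are concurrent.
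\end{proof}

The following lemma will produce planes containing many points of our set. Its proof imitates the argument showing that a surface with vanishing Hessian is ruled.

\begin{lemma}\label{concurrent}
Let $g=g_1\xi+g_2\eta\neq0$ be a form and let $0\neq w\in K[X]$, where $\deg g\leq p-\delta+O(h)$ and $\deg w\leq\deg g+O(h)$. If $G=g(T)-w$ is almost split, then at least $p-O(h)$ of its linear factors, counted with multiplicity, define lines through a common rational point of the projective plane.
\end{lemma}
\begin{proof}
Dividing by their greatest common divisor, we may assume that $g_1,g_2,w$ are coprime. Let $d$ be the largest of their degrees. Then $G$ has at least $p+d-O(h)>2d$ linear factors. Write $\partial_1=\partial_x$, $\partial_2=\partial_y$, $\alpha_i=-g_i/w$, and
\[N_{ij}=\partial_i\alpha_j+\alpha_i\alpha_j,\qquad\text{so that}\qquad w^2N_{ij}=-w\,\partial_ig_j+g_j\,\partial_iw+g_ig_j.\]
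Under affine changes of coordinates, $N$ transforms as a bilinear form.

Suppose that $y$ occurs $m$ times among the linear factors. By \eqref{cong}, $g_1\equiv0$ and $w\equiv-yg_2\pmod{y^m}$. Substituting, we find that
\[y^{m+1}\mid w^2N_{11},\quad y^{m}\mid w^2N_{12},\quad y^{m}\mid w^2N_{21},\quad y^{m-1}\mid w^2N_{22}.\]
Therefore the product of the linear factors of $G$ divides $w^2(N_{12}-N_{21})$, and its square divides $w^4\det N$. These polynomials have degree at most $2d$ and $4d$, so both vanish. Thus $N$ is symmetric and singular.

We claim that the kernel of $N$ contains a vector field $\theta\neq0$ directed towards a fixed point $O$ of the projective plane over $K$. This is clear if $N=0$. Otherwise we may assume that $N_{22}\neq0$, and then the kernel is spanned by $\theta=(1,\sigma)$ with $\sigma^2=N_{11}/N_{22}$. Hence $\sigma=q_0/q_1$ with coprime polynomials $q_0,q_1$ of degree at most $d$. Since $\partial_i\alpha_j=\partial_j\alpha_i$, the expression $N_{ijk}=\partial_kN_{ij}+\alpha_kN_{ij}$ is symmetric in its three indices. Differentiating $N\theta=0$ gives
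\[\sum_jN_{ijk}\theta_j+\sum_jN_{ij}\,\partial_k\theta_j=0.\]
Multiplying by $\theta_i$ and summing over $i$ yields $\sum_{i,j}N_{ijk}\theta_i\theta_j=0$. Multiplying instead by $\theta_k$ and summing over $k$ now yields $N\,\partial_\theta\theta=0$, where $\partial_\theta=\sum_k\theta_k\partial_k$. As $\partial_\theta\theta=(0,\partial_\theta\sigma)$, we get $\partial_\theta\sigma=0$. This says that the primitive form $M=q_1\eta-q_0\xi$ divides $DM$. By Lemma \ref{geod}, $M$ is a linear combination of $\xi$, $\eta$ and $x\eta-y\xi$, which proves the claim.

Put $V=(g_1,\,g_2,\,-w-xg_1-yg_2)$, so that $G=V_1x^p+V_2y^p+V_3$. The entries of $V$ are coprime, and $V$ is proportional to $V'=(\alpha_1,\alpha_2,1-x\alpha_1-y\alpha_2)$. From $N\theta=0$ we obtain $\partial_\theta V'=-(\alpha_1\theta_1+\alpha_2\theta_2)V'$. So the ratios of the entries of $V$ are killed by $\partial_\theta$. They have degree less than $p$, hence they are constant on a general line through $O$.

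On a line $y=0$ that divides $G$ we have $V_1=V_3=0$. In general, then, the projective point $V$ is constant on the line of each linear factor, and equals its coefficient vector. If one such line avoids $O$, then $V$ is constant on the plane and $G$ is the $p$-th power of a polynomial of degree one. Otherwise all the lines pass through $O$. In both cases they have a common point, and as they are rational, they have a rational one.
\end{proof}

\section{Semi-resolving sets in $\PG(3,p)$}\label{SectMain}

We begin with the construction. For $j=p+1$ it is the well-known set of four lines without a common transversal (see \cite{FS}).

\begin{prop}\label{example}
For $0\leq j\leq p+1$ there is a set of $3(p+1)+j$ points in $\PG(3,p)$ whose defect is at most $(p+1)(p+1-j)$.
\end{prop}
\begin{proof}
Take three pairwise skew lines on a hyperbolic quadric, and $j$ points of a line disjoint from the quadric. A plane is spanned by its trace unless it contains one of the $p+1$ transversals of the three lines and none of the $j$ points. Each transversal lies in $p+1-j$ such planes.
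\end{proof}

\textbf{A general assumption:} from now on $|S|=4p-\delta$ with $\delta\geq C_0h$, and $\df(S)\leq4p^2$. In all other cases, and for bounded $p$, Theorem \ref{main} is trivial.

\smallskip

Our first task is to describe $S$ by a cubic form. By averaging, there is a point $Q_\infty\notin S$ that is collinear with only $O(1)$ pairs of points of $S$. Identify the planes not through $Q_\infty$ with the points of $\GF(p)^3$. Every point $P\neq Q_\infty$ gives a rational polynomial $\lambda_P(X)$ of degree one, whose zeros are the planes through $P$. We write $P^*$ for the affine plane $\lambda_P=0$. Similarly, a line $\ell$ not through $Q_\infty$ gives an affine line $\ell^*$.

At most $\df(S)+1+|S|+\binom{|S|}{2}=O(p^2)$ planes contain fewer than three points of $S$. Some non-zero polynomial of degree $O(h)$ vanishes at all the corresponding points of $\GF(p)^3$. Let $f$ be its cube. By Result \ref{Bruen} and Lemma \ref{basic},
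\begin{equation}\label{W}
F:=f\prod_{P\in S}\lambda_P=W(T),\qquad d:=\deg W=p-\delta+O(h),
\end{equation}
for a form $W$ of order three. Note that $|S|=3p+d-O(h)$. By Lemma \ref{basic}\,(ii), $W(a;Y)$ is zero whenever the plane $a$ contains at least four points of $S$. As $d<p$, it follows that $W$ vanishes identically on $\ell^*$ if $|\ell\cap S|\geq4$.

Call a line $\ell$ not through $Q_\infty$ \emph{thin} if $|\ell\cap S|=3$ and $W$ does not vanish identically on $\ell^*$. At least $p-d$ planes through a thin line $\ell$ have trace $\ell\cap S$. So there are at most $\df(S)/(p-d-1)=O(h^2)$ thin lines.

\begin{defi}
A point $P\in S$ is \emph{good} if $\lambda_P\nmid f$, the line $PQ_\infty$ contains no other point of $S$, and $P$ lies on at most $h$ thin lines.
\end{defi}

All but $O(h)$ points of $S$ are good. If $P$ is good, the restriction of $F/\lambda_P$ to $P^*$ is almost split. Its linear factors correspond to the secants through $P$, and a secant containing $m$ further points of $S$ occurs $m$ times.

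\begin{lemma}\label{restrict}
Let $U$ be a form of order $e\geq1$ dividing $W$. Let $P$ be a good point such that $\lambda_P$ divides $U(T)$ but not $U$, and choose coordinates with $\lambda_P=z$. Then $U|_{z=0}=\zeta C$ for a form $C$. The binary forms
\[A=(\partial_zU)|_{z=\zeta=0}\qquad\text{and}\qquad B=C|_{\zeta=0}\]
are non-zero, $\deg A\geq\deg U-O(h)$, and $(U(T)/z)|_{z=0}=A(T)-B(T)$.
\end{lemma}
\begin{proof}
The form $C$ exists by Lemma \ref{basic}\,(iii). The last identity follows by differentiating $U(T)$ with respect to $z$. Its left-hand side has degree $ep+\deg U-O(h)$, which gives the claims about $A$.

Suppose that $B=0$, that is, $\zeta^2$ divides $U|_{z=0}$. Let $a\in P^*$ be a rational point with $f(a)\neq0$. By Lemma \ref{basic}\,(ii) and \eqref{W}, $U(a;Y)$ is either zero or a product of pairwise non-proportional linear forms. So it is zero. There are $p^2-O(hp)>dp$ such points $a$, hence $U|_{z=0}=0$, a contradiction.
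\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{split}
Over the algebraic closure of $K(X)$, the cubic form $W$ is a product of three linear forms.
\end{prop}
\begin{proof}
Let $P$ be a good point with $\lambda_P\nmid W$. Apply Lemma \ref{restrict} to $U=W$, and put $F_P=A(T)-B(T)$. Here $C$ is a ternary quadratic form. Our aim is to show that $\det C=0$.

\textbf{Step 1: $\Res(A,B)\cdot\det C=0$.} This product has degree at most $5d+3d=8d$. Let $\ell$ be a secant through $P$ that is not thin and contains $m$ further points of $S$. We check that the product vanishes to order at least $2m$ along $\ell^*$.

If $m=1$, let $Q$ be the further point. On $\ell^*$ the form $C$ is divisible by $\bar\lambda_Q$, so $\det C$ vanishes there. So does the resultant, by Lemma \ref{local}.

If $m\geq2$, then $W$, and hence $C$, vanishes on $\ell^*$. Thus $\det C$ vanishes to order at least $3$. By Lemma \ref{local}, the resultant vanishes to order at least $1$ if $m=2$, and to order at least $3+2(m-3)$ if $m\geq3$. In both cases this is $2m-3$.

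Summing over these secants, we find a divisor of degree $2(3p+d)-O(h)>8d$. So the product is zero.

\textbf{Step 2: if $\Res(A,B)=0$, then $B$ divides $A$ over $K(x,y)$.} Let $M$ be a primitive greatest common divisor of $A$ and $B$ over $K(x,y)$. If the claim fails, then $M$ has order one. Write $A=MA'$, $B=MB'$ and $d'=d-\deg M$. The polynomial $A'(T)-B'(T)=F_P/M(T)$ has $2p+d'-O(h)$ linear factors. By Lemma \ref{local} with $t=2$, their product divides $\Res(A',B')$, which has degree at most $3d'$. Hence $\Res(A',B')=0$, contrary to the choice of $M$.

\textbf{Step 3: $\det C=0$.} By Steps 1 and 2, we may assume that $A=Mg$ and $B=wM$, where $M$ is primitive of order two and $w\in K[x,y]$. Then $M(T)$ divides $F_P$. Write $C=wM+\zeta B_1+\zeta^2B_0$. Expanding the determinant gives
\[\det C=wE,\qquad E=wB_0\det M-\tfrac14M^{\mathrm{adj}}(B_1),\]
where $M^{\mathrm{adj}}(B_1)$ is the adjugate quadratic form of $M$ evaluated at the coefficients of $B_1$. It is a constant multiple of $\Res(M,B_1)$. Note that $\deg E\leq2d+\deg M$.

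Let $\ell$ be a secant through $P$ that is not thin and such that $\ell^*$ divides $M(T)$. We may assume that $\ell^*$ is $y=0$. If $y^3$ divided $M(T)$, then \eqref{cong}, applied to the pair $(0,M)$ with $t=3$, would give $y\mid M$. So the multiplicity is at most two.

If $|\ell\cap S|\geq3$, then $C$ vanishes on $\ell^*$. Hence $y$ divides $w$, $B_1$ and $B_0$, and $y^2\mid E$. If $\ell\cap S=\{P,Q\}$, then $y$ occurs only once among the linear factors of $F_P$, and we claim that $y\mid E$. As $y\mid\det C$, this is clear unless $y\mid w$. In that case $C=\zeta(B_1+\zeta B_0)$ on $\ell^*$, and this is divisible by $\bar\lambda_Q$. So $B_1$ is a multiple of $\eta$ on $\ell^*$. So is $M$, by Lemma \ref{basic}\,(iii), and therefore $y\mid E$.

Thus $E$ has a divisor of degree $2p+\deg M-O(h)>2d+\deg M$. So $E=0$ and $\det C=0$.

\textbf{Step 4: conclusion.} We have shown that for every good $P$, the restriction of $W$ to $P^*$ is zero or a product of linear forms over the algebraic closure of the function field of $P^*$. We now use the classical criterion that, in characteristic greater than three, a ternary cubic is a product of linear forms if and only if its Hessian is a scalar multiple of it. (One direction is a direct calculation. For the other, every smooth point of the cubic is a flex, so all its components are lines.) The $2\times2$ minors formed from the coefficients of $W$ and of its Hessian have degree at most $4d$. They vanish on $3p+d-O(h)>4d$ planes, so they are zero.
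\end{proof}

Let $U$ be an irreducible factor of $W$ in $K[X,Y]$, of order $e\geq1$, and put
\[S_U=\{P\in S\colon\ \lambda_P\mid U(T),\ \lambda_P\nmid f\}.\]
By \eqref{W}, $|S_U|=ep+\deg U-O(h)$, no such factor is repeated, and the sets $S_U$ are pairwise disjoint.

\begin{lemma}\label{heavy}
If a plane $\pi$ contains more than $\deg U+e$ points of $S_U$, then $S_U\subset\pi$.
\end{lemma}
\begin{proof}
Regard $\pi$ as a point $(\pi_0:\pi')$ of the projective closure of $\GF(p)^3$, and put $v(X)=\pi_0X-\pi'$. On $P^*$, the polynomial $\bar\lambda_P(v(X))$ is a constant, which is zero exactly when $P\in\pi$. By Lemma \ref{basic}\,(iii), $U(X;v(X))$ vanishes on $P^*$ for all $P\in S_U\cap\pi$. Its degree is at most $\deg U+e$, so it is zero.

By Proposition \ref{split}, $U$ is a product of linear forms, and these are conjugate over $K(X)$. One of them vanishes at $v$, so all do. Hence $U$ is invariant under the translations $Y\mapsto Y+\tau v(X)$. For any $P\in S_U$, the same holds for the non-zero restriction of $U$ to $P^*$, and so for its factor $\bar\lambda_P$. Thus $P\in\pi$.
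\end{proof}

\begin{prop}\label{planar}
The set $S_U$ lies in a plane. If $\deg U\leq d/2$, then $S_U$ contains $e$ disjoint collinear subsets of size $p-O(h)$.
\end{prop}
\begin{proof}
Take a good point $P\in S_U$ and use the notation of Lemma \ref{restrict}. We first show that $B$ divides $A$ over $K(x,y)$. Extend the $z$-adic valuation to a field over which $U$ splits, and scale the linear factors of $U$ so that they are integral with non-zero reductions. As $B\neq0$, exactly one of them reduces to a multiple of $\zeta$. Write it as $\zeta+\gamma(\xi,\eta)$, and write $U=(\zeta+\gamma)U'$. Then $U'|_{\zeta=0}$ reduces to $B$, while $(\gamma/z)\,U'|_{\zeta=0}=U|_{\zeta=0}/z$ reduces to $A$. By Gauss's lemma $\gamma/z$ is integral, and the divisibility follows.

So $A=Mg$ and $B=Mw$, where $M$ is primitive, $g$ has order one and $w\in K[x,y]$. Lemma \ref{restrict} shows that $g(T)-w$ satisfies the assumptions of Lemma \ref{concurrent}. The common point provided by that lemma is a plane through $P$ containing $p-O(h)>d+3$ points of $S_U$. By Lemma \ref{heavy}, this plane $\pi$ contains $S_U$.

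Now let $\deg U\leq d/2$. Choose a point $Q\notin\pi$ with $Q\neq Q_\infty$ and $\lambda_Q\nmid f$. Restrict $U$ to $X\in Q^*$ and $\bar\lambda_Q(Y)=0$. The points of $S_U$, with at most one exception, give distinct affine lines of $Q^*$, so Lemma \ref{pencils} applies to the restriction. Concurrent lines of $Q^*$ correspond to points of $\pi$ that lie in a plane through $Q$, and such points are collinear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
At most one irreducible factor of $W$ has degree greater than $d/2$. Suppose that there is such a factor $U$ of positive order. Let $e$ be its order, and put $S_0=S_U$ and $d_0=\deg U$. If there is none, Proposition \ref{planar} gives three disjoint collinear sets of size $p-O(h)$; let $S_0$ be one of them, and put $e=1$ and $d_0=0$.

In both cases $S_0$ lies in a plane $\pi$, and there are distinct lines $L_1,\ldots,L_{3-e}$ and a set $Z$ such that
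\begin{equation}\label{structure}
S\subset S_0\cup L_1\cup\dots\cup L_{3-e}\cup Z,\qquad |Z|\leq p-d_0-\delta+O(h).
\end{equation}

We say that a plane \emph{belongs to} a line $\ell$ if it contains $\ell$ and its trace is $\ell\cap S$. It suffices to find $p-O(h)$ lines $\ell$, and for each of them $\delta-O(h)$ planes belonging to $\ell$, with all these planes distinct. Indeed, it then follows that $\df(S)\geq(p-O(h))(\delta-O(h))=p\delta-O(ph)$.

\textbf{Case 1: some point $O\in\pi$ lies on every $L_i$ not contained in $\pi$.} This always holds if $e\geq2$. Let $\ell$ be one of the $p+1$ lines of $\pi$ through $O$. Consider the planes through $\ell$, other than $\pi$, that contain no point of $Z\setminus\ell$ and none of the lines $L_i\not\subset\pi$. They belong to $\ell$, and by \eqref{structure} their number is at least $p-2-|Z|\geq\delta-O(h)$. Different lines $\ell$ give different planes.

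\textbf{Case 2: $e=1$, and $L_1$ and $L_2$ meet $\pi$ in two distinct points.} Let $\ell_0$ be the line joining these points. If $S_0\subset\ell_0$, we replace $\pi$ by the plane spanned by $\ell_0$ and $L_1$, and return to Case 1. Otherwise $|S_0\cap\ell_0|\leq d_0+1$. This is clear if $S_0$ is collinear, and if $S_0=S_U$ it follows from Lemma \ref{heavy}, applied to a second plane through $\ell_0$. Hence $|S_0\setminus\ell_0|\geq p-O(h)$.

Let $P\in S_0\setminus\ell_0$. At least $p-d_0$ lines of $\pi$ meet $S_0$ in $P$ only; we call them tangents. Again this is clear if $S_0$ is collinear. If $S_0=S_U$, then $U$ is non-zero at no fewer than $p(p-d_0)$ rational points of $P^*$. By Lemma \ref{basic}\,(ii), these are planes meeting $S_0$ in $P$ only, and each tangent lies in at most $p$ of them.

Choose a line $\ell$ through $P$ that meets $L_1$ and $L_2$. As $P\notin\ell_0$, we have $\ell\not\subset\pi$. Joining $\ell$ to the tangents at $P$ gives at least $p-d_0$ distinct planes. Discard those that contain $L_1$, $L_2$ or a point of $Z\setminus\ell$. At least $p-d_0-2-|Z|\geq\delta-O(h)$ planes remain, and they belong to $\ell$. They meet $S_0$ in $P$ only, so different points $P$ give different planes.
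\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Proposition \ref{example} gives a semi-resolving set of size $4p+4$. This set and its dual yield the three upper bounds. The lower bound in (i) is the case $\df(S)=0$ of Theorem \ref{main}.

For (ii), let a smallest resolving set consist of a point-set $S$ and $b$ planes, so $b\leq8p+8$. Any two distinct planes have distance two. Hence, among the planes with a given trace, at most one lies outside the resolving set, and $\df(S)\leq b$. Theorem \ref{main} gives $|S|\geq4p-O(h)$, and dually $b\geq4p-O(h)$.

For (iii), dualize a separating family. We obtain a point-set $S$ and $b$ lines or planes, such that every plane is determined by the members it contains. Among the planes with a given trace, at most one contains none of the $b$ further members. Each of these members lies in at most $p+1$ planes, so $(p+1)b\geq\df(S)$. Theorem \ref{main} now gives $|S|+b\geq4p-O(h)$.
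\end{proof}

\section{Resolving sets in $W(q)$}\label{SectGQ}

The points of $W(q)$ are those of $\PG(3,q)$, and its lines are the totally isotropic lines of a non-degenerate alternating form $\langle\cdot,\cdot\rangle$. Its dual is the parabolic quadric $Q(4,q)$, and it is self-dual for even $q$; see \cite{PT}. In the incidence graph, a point and a line have distance $1$ or $3$. Two distinct points have distance $2$ if they are collinear, and $4$ otherwise. The parity of any one distance separates the points from the lines.

\begin{proof}[Proof of Theorem \ref{GQ}\,(i)]
Only the upper bound needs proof. Let $A_0,L_0,A_1,L_1,A_2,L_2,A_3,L_3$ be a cycle of length eight in the incidence graph, where the $A_i$ are points. Each vertex of the cycle has $q-1$ neighbours off the cycle. Let $S$ consist of these neighbours for the six vertices $A_0,L_0,A_1,L_1,A_2,L_2$, so $|S|=6q-6$. We show that the neighbours of $L_0,A_1,L_1,A_2,L_2$ in $S$ distinguish all points. By self-duality, those of $A_0,L_0,A_1,L_1,A_2$ then distinguish all lines.

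Fix vectors representing the $A_i$. They form a basis, so the numbers $a_i=\langle P,A_i\rangle$ are homogeneous coordinates of a point $P$. The distances of $P$ reveal the following.
\begin{itemize}
\item For $i=0,1,2$, the set of $c\neq0$ with $a_i+ca_{i+1}=0$. It has $q-1$, $0$ or $1$ elements according as two, one or none of $a_i,a_{i+1}$ are zero. In the last case it determines $a_i:a_{i+1}$.
\item For $j=1,2$, the lines of $S$ through $A_j$ that contain $P$. There is exactly one such line if and only if $a_j=0$ and $a_{j-1}a_{j+1}\neq0$. In that case it determines $a_{j-1}:a_{j+1}$.
\end{itemize}
The first item determines the support $\{i\colon a_i\neq0\}$, except that it does not separate $\{0,2\}$ from $\{1,3\}$. The second item, with $j=1$, separates these. Once the support is known, we also know the ratio of any two consecutive non-zero coordinates whose indices differ by at most two. This determines $P$ unless the support is $\{0,3\}$. In that case $P\in L_1\setminus\{A_1,A_2\}$, so $P\in S$.
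\end{proof}

\begin{proof}[Proof of Theorem \ref{GQ}\,(ii)]
We work in $Q(4,q)$. Suppose to the contrary that there are resolving sets $S$ of size at most $(6+o(1))q$ along a sequence of odd $q\to\infty$. Let $\Pe$ be the set of points in $S$. For a point $x$, let $x^\perp$ be the set of points equal to or collinear with $x$, and put $k(x)=|x^\perp\cap\Pe|$.

Only $O(q^2)$ points lie in $\Pe$ or on a line of $S$. The other points have distinct sets $x^\perp\cap\Pe$, so $k(x)\geq3$ with $O(q^2)$ exceptions. Since $\sum_xk(x)=(q^2+q+1)|\Pe|$, we get $|\Pe|\geq3q-O(1)$. The dual argument bounds the number of lines in $S$ in the same way. Hence $|\Pe|=(3+o(1))q$, and $k(x)=3$ for all but $o(q^3)$ points.

\textbf{Step 1: $\Pe$ has at least $(3/2-o(1))q^2$ collinear pairs.} Two non-collinear points $a,b\in\Pe$ have $q+1$ common neighbours $x$, which form a conic. For any third point $y$, the set $y^\perp$ contains at most two of them. So the sum of $k(x)-2$ over the conic is at most $2|\Pe|$. For fixed $m\geq4$, the number of configurations $(\{a,b\},x)$ is therefore $O(q^3/m)$ for $k(x)>m$. It is $o(q^3)$ for $3<k(x)\leq m$, and at most $(3+o(1))q^3$ for $k(x)\leq3$. Letting $m$ grow, we see that at most $(3+o(1))q^2$ of the $(9/2+o(1))q^2$ pairs are non-collinear.

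\textbf{Step 2: three lines contain $q-o(q)$ points of $\Pe$ each.} Every $K_{3,3}$ in the collinearity graph lies on a line. Indeed, if one of its sides spanned a plane, the other side would lie on the polar line $L$ of that plane. Then $L$ would be a line of the quadric, and the only points of the quadric in the plane would be those of $L$, a contradiction. So that side lies on a line of the quadric, and so do its common neighbours.

Fix $\varepsilon>0$, and suppose that $\varepsilon q^2$ collinear pairs of $\Pe$ lie on lines with at most $\beta q$ points of $\Pe$. By the standard convexity count, these pairs form at least $c(\varepsilon)q^6$ copies of $K_{3,3}$, where $c(\varepsilon)>0$. The lines in question contain only $O(\beta^4q^6)$ copies, which is a contradiction for small $\beta$.

Thus the numbers $n_L=|L\cap\Pe|$ that exceed $\beta q$ satisfy $\sum n_L^2\geq(3-2\varepsilon-o(1))q^2$. There are boundedly many of them, so $\sum n_L\leq(3+o(1))q$. As $n_L\leq q+1$ and $\varepsilon$ is arbitrary, three lines $L_1,L_2,L_3$ contain $q-o(q)$ points of $\Pe$ each. Let $Z$ be the set of the $o(q)$ remaining points of $\Pe$.

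\textbf{Step 3: two points are not distinguished.} Suppose first that the three lines pass through a point $v$. A point of $Z$ is collinear with $O(q)$ points of $v^\perp$, and a line not through $v$ contains one point of $v^\perp$. So for all but $o(q^2)$ points $x\in v^\perp$, the distances from $S$ depend only on the line $vx$. This is a contradiction.

Now suppose that the lines have no common point. A point $x$ on none of them is collinear with a unique point $a_i\in L_i$ for each $i$. If $a_i$ and $a_j$ are equal or collinear for some $i\neq j$, then $x$ is collinear with the point $L_i\cap L_j$, or it lies on one of the $q+1$ transversals of the skew lines $L_i$ and $L_j$. This happens for $O(q^2)$ points $x$.

For the other points $x$, the Gram determinant of $a_1,a_2,a_3$ is twice the product of their three inner products, and it is non-zero because $q$ is odd. The polar line of their plane is therefore non-degenerate. It contains $x$, so it contains exactly one further point $x'$ of the quadric. Since $L_1,L_2,L_3$ are not concurrent, only $O(q^2)$ triples $(a_1,a_2,a_3)$ have a common neighbour on these lines. Hence all but $O(q^2)$ points fall into pairs $\{x,x'\}$ having the same distances from every point of $L_1\cup L_2\cup L_3$. The lines of $S$ and the points of $Z$ distinguish only $o(q^3)$ of these pairs, a contradiction.
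\end{proof}

\end{document}
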